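\documentclass[notitlepage,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ir}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\vr}{\varrho}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}

\title{A direct solution of the Atar--Cohen differential game\\
for a queueing model in the moderate-deviation regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Atar and Cohen solved a differential game that arises in risk-sensitive control of a
queue with finite buffers. They identified its value as the unique viscosity solution
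of a free boundary problem, computed this solution, and deduced that a barrier strategy
is optimal. We give short proofs of these results under the original hypotheses.
The proofs rest on the convexity of the explicit solution, which holds whether or not
the holding cost is convex. They use neither a dynamic programming principle nor
doubling of variables.

\medskip\noindent{\bf AMS subject classifications:} 49N70, 49L25, 60K25

\medskip\noindent{\bf Keywords:} differential games, moderate deviations,
barrier strategies, viscosity solutions, Skorohod map
\end{abstract}

\section{Introduction}

The subject of this paper is the differential game (DG) introduced by Atar and Cohen
\cite{AC1} to describe a critically loaded single-server queue at the moderate-deviation
scale. Its state is the scaled workload. A minimizing player keeps the state in an
interval by idling and by rejecting arrivals, and pays for holding and for rejections.
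A maximizing player perturbs the arrival and service rates at a quadratic price, and
decides when the game ends.

An earlier DG for this regime was solved by Atar and Biswas \cite{AB} by means of a
pathwise minimality property, which the present one lacks. The main result of \cite{AC1}
is that the value is an explicit function $g$, and that it is optimal to reflect the state
at the ends of an explicit interval $[0,\beta_0]$, much as in the Brownian problem of
Harrison and Taksar \cite{HT}. The sequel \cite{AC2} quotes this result and uses it to
construct asymptotically optimal policies for the queue.

The proof in \cite{AC1}, the only one that we know of, has several stages. The DG is
shown to be equivalent to a hitting time game. By dynamic programming, the value of the
latter is a viscosity solution of a Bellman equation. A comparison principle, proved by
doubling of variables, then identifies the value with $g$. This stage is delicate, since
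the Hamiltonian is in general neither convex nor concave in the gradient and there is no
discounting. Finally, the cost of the barrier strategy is estimated through specially
constructed smooth approximations of $g$, because $g$ may have a corner at $\beta_0$.

Our argument starts from two observations. The function $g$ is convex. Moreover, since
the holding cost is strictly increasing, translating $g$ to the right makes the
differential inequality that it satisfies strict. Against any strategy, the maximizer can
therefore play finitely many linear pieces, each determined by a supporting line of the
translate, and collect almost $g(x)$. The same supporting lines, used as test functions,
show that every supersolution lies above $g$. As for the corner, it needs no smoothing.
The reflected state has zero velocity at almost every time spent at $\beta_0$, so the
chain rule holds there with any slope we care to use.

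The formulas for $g$ and $\beta_0$ are due to \cite{AC1}. So are several ingredients
that we keep: the chain rule estimate of the barrier strategy, the use of concavity in
Lemma \ref{lem:p}, and the linear and stopped controls for the maximizer. Passing to a
strict subsolution is a standard device in uniqueness proofs; see Ishii \cite{Ish}, and
the factor $1+\delta$ in \cite{AC1}. Building a control in rounds from the observed state
is classical in the theory of DGs \cite{KS}. What we add is the use of convexity and
translation, and the treatment of the corner. In summary, we
\begin{itemize}\itemsep0em
\item solve the DG and the hitting time game together, with no use of viscosity
solutions, and obtain their equivalence as a by-product;
\item prove uniqueness for the Bellman equation by comparing directly with $g$.
\end{itemize}
This recovers Theorems 3.1--3.4, Proposition 3.1 and Lemma 3.1 of \cite{AC1} (numbered as
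in the arXiv version). The only external result we need is the well-posedness of the
Skorohod map, stated below. The reduction of the multiclass game to one dimension and
the further properties in Section 3.6 of \cite{AC1}, including the saddle point, are
separate results that we neither use nor revisit.

Section \ref{sec2} defines the two games. Section \ref{sec3} states and proves the
theorems. The appendix settles two technical points about barrier strategies.

Throughout, $\R_+=[0,\infty)$ and $a^\pm=\max\{\pm a,0\}$. We write $\calP$ for the
continuous functions $\R_+\to\R$ that vanish at zero, and $\calE$ for the right-continuous
nondecreasing functions $\R_+\to\R_+$. Both spaces carry the topology of locally uniform
convergence.

\section{The model}\label{sec2}

\subsection{Differential game setting}

The data are constants $D,r,c_1,c_2>0$ and $y\in\R$, and a continuous, strictly increasing
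function $h:[0,D]\to\R_+$ with $h(0)=0$. Put $c=(c_1^{-1}+c_2^{-1})^{-1}$.
An initial state $x\in[0,D]$, a control $\psi=(\psi^1,\psi^2)\in\calP^2$ of the maximizer
and a control $(\zeta,\vr)\in\calE^2$ of the minimizer determine the dynamics
\[
\ph=\om+\zeta-\vr,\qquad\text{where}\quad\om(t)=x+yt+\psi^1(t)-\psi^2(t).
\]
Here $\zeta$ represents idleness and $\vr$ rejections. The payoff up to time $T$ is
\[
P(T)=\int_0^Th(\ph(t))\,dt+r\vr(T)-\Ir(T,\psi).
\]
The action $\Ir(T,\psi)$ equals $\int_0^T\ell\,dt$, with
$\ell=c_1(\dot\psi^1)^2+c_2(\dot\psi^2)^2$, if $\psi$ is absolutely continuous on $[0,T]$,
and equals $\infty$ otherwise.

A \emph{strategy}, in the sense of \cite{EK}, is a measurable map
$\al:\calP^2\to\calE^2$ that is causal: for each $t$, the restriction of $\al[\psi]$ to
$[0,t]$ depends only on that of $\psi$. Let $\calA_x$ be the set of \emph{admissible}
strategies, those that keep $\ph$ in $[0,D]$ for every $\psi$. With
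$(\zeta,\vr)=\al[\psi]$, the cost of $\al$ and the value of the DG are
\[
J(x,\al)=\sup_{\psi\in\calP^2,\,T\in\R_+}P(T),\qquad
V(x)=\inf_{\al\in\calA_x}J(x,\al).
\]

We use the following facts about the Skorohod map on $[0,\beta]$, $\beta>0$; see
\cite{KLRS}. For every continuous $\om$ there is a unique $(\zeta,\vr)\in\calE^2$ such that
$\ph=\om+\zeta-\vr$ stays in $[0,\beta]$, the measure $d\zeta$ is carried by
$\{\ph=0\}$, and $d\vr$ is carried by $\{\ph=\beta\}$. Positive initial values of $\zeta$
and $\vr$ count as atoms at time zero. The map $\om\mapsto(\zeta,\vr)$ is causal and
continuous.

\begin{definition}
For $\beta\in(0,D]$, the $\beta$-barrier strategy $\al_\beta\in\calA_x$ responds to $\psi$
with the pair $(\zeta,\vr)$ just described. The $0$-barrier strategy $\al_0$ responds with
$\zeta(t)=\int_0^t\dot\om^-ds$ and $\vr(t)=x+\int_0^t\dot\om^+ds$.
\end{definition}

As in \cite{AC1}, $\al_0$ is specified only while the action is finite, the payoff being
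$-\infty$ otherwise, and is counted as admissible. The appendix shows that the value does
not depend on this convention.

\subsection{The hitting time game}

In this variant $\zeta=0$, and play ends at $\tau=\inf\{t\ge0:\ph(t)=0\}$.
Let $\bar\calA_x$ be the set of causal maps $\bar\al:\calP^2\to\calE$ for which
$\vr=\bar\al[\psi]$ keeps $\ph(t)$ in $[0,D]$ for the duration of play, that is, for all
$t\le\tau$. Set
\[
\bar J(x,\bar\al)=\sup_{\psi:\,\tau<\infty}P(\tau),\qquad
U(x)=\inf_{\bar\al\in\bar\calA_x}\bar J(x,\bar\al).
\]
The barrier strategy $\bar\al_\beta$ is the $\vr$ component of $\al_\beta$ if $\beta>0$,
and the constant $x$ if $\beta=0$. Under $\al_\beta$, the function $\zeta$ vanishes up to
and including the first zero of $\ph$. The two barrier strategies thus produce the same
play on $[0,\tau]$. Hence $\bar\al_\beta\in\bar\calA_x$ and
\begin{equation}\label{eq:JJ}
\bar J(x,\bar\al_\beta)\le J(x,\al_\beta).
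\end{equation}

\section{Solution of the game}\label{sec3}

Section \ref{sec3a} introduces $g$ and records two elementary lemmas.
Section \ref{sec3b} treats the Bellman equation and Section \ref{sec3c} the two games.
These last two sections are independent of each other.

\subsection{Basic properties}\label{sec3a}

For $q\in\R$ and $x\in[0,D]$ let
\[
\calL(q)=-\frac{q^2}{4c}-yq,\qquad F(x,q)=\max\{\calL(q)-h(x),\ q-r\}.
\]
Completing the square gives, for every $q$,
\begin{equation}\label{eq:square}
\ell-q\dot\om-\calL(q)
=c_1\Big(\dot\psi^1-\frac{q}{2c_1}\Big)^2+c_2\Big(\dot\psi^2+\frac{q}{2c_2}\Big)^2\ge0.
\end{equation}
We say that the maximizer \emph{plays $q$} on a time interval if $\psi$ is affine there
with $\dot\psi=(q/(2c_1),-q/(2c_2))$, so that both squares vanish.

\begin{lemma}\label{lem:play}
Let $\Ir(s,\psi)<\infty$, and let the maximizer play $q\in[0,r]$ on $[s,t]$. Then, for any
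control of the minimizer,
\begin{equation}\label{eq:play}
P(t)+q\ph(t)\ge P(s)+q\ph(s)+\int_s^t[h(\ph(u))-\calL(q)]\,du.
\end{equation}
In particular, $V\equiv\infty$ if $-y<r/(4c)$.
\end{lemma}

\begin{proof}
On $[s,t]$ we have $\ell=q\dot\om+\calL(q)$. The left side of \eqref{eq:play} therefore
exceeds the right side by $q(\zeta(t)-\zeta(s))+(r-q)(\vr(t)-\vr(s))\ge0$.
If $-y<r/(4c)$ then $\calL(r)<0$, and playing $r$ forever gives
$P(t)\ge-rD-\calL(r)t\to\infty$.
\end{proof}

From now on assume $-y\ge r/(4c)$, that is, $\calL(r)\ge0$. The free boundary point is
\[
\beta_0=\max\{x\in[0,D]:h(x)\le\calL(r)\}.
\]
Define, on the whole real line,
\begin{equation}\label{eq:g}
p(x)=\begin{cases}
0,&x<0,\\
2c\big(-y-\sqrt{y^2-h(x)/c}\,\big),&0\le x\le\beta_0,\\
r,&x>\beta_0,
\end{cases}
\qquad g(x)=\int_0^xp(z)\,dz.
\end{equation}
For $x\in[0,\beta_0]$ we have $\calL(0)\le h(x)\le\calL(r)$, so the quadratic equation
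$\calL(q)=h(x)$ has a root in $[0,r]$. The number $p(x)$ is its smaller root, and so is
well defined and at most $r$. It follows that $p:\R\to[0,r]$ is nondecreasing and
left-continuous, with $p(0)=0$. Thus $g$ is nondecreasing, $r$-Lipschitz and convex, and
vanishes on $(-\infty,0]$. Its left and right derivatives at $z$ are $p(z)$ and $p(z+)$,
and
\begin{equation}\label{eq:convex}
g(w)\ge g(z)+p(z)(w-z),\qquad w,z\in\R.
\end{equation}

\begin{lemma}\label{lem:p}
Let $x\in[0,D]$.\\
i. $F(x,p(x))=0$. In particular, $\calL(p(x))\le h(x)$.\\
ii. $F(x,q)\ge0$ for $q\ge p(x)$, and $F(x,q)>0$ for $q>p(x+)$.
\end{lemma}

\begin{proof}
i. If $x\le\beta_0$ then $\calL(p(x))=h(x)$ and $p(x)\le r$. If $x>\beta_0$ then $p(x)=r$
and $\calL(r)<h(x)$.

ii. Since $F(x,q)>0$ for $q>r$, it suffices to consider $p(x)<q\le r$, which forces
$x\le\beta_0$. Write $q=(1-\lambda)p(x)+\lambda r$ with $\lambda\in(0,1]$. By concavity
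of $\calL$,
\[
\calL(q)\ge(1-\lambda)h(x)+\lambda h(\beta_0)\ge h(x).
\]
The last inequality is strict unless $x=\beta_0$, and in that case $q\le r=p(x+)$.
\end{proof}

\subsection{Viscosity solutions}\label{sec3b}

The Bellman equation of the game is
\begin{equation}\label{eq:bellman}
F(x,f'(x))=0.
\end{equation}
We use the notion of solution from \cite{AC1}, which imposes a Dirichlet condition at $0$
and a state constraint at $D$.

\begin{definition}
Let $f:[0,D]\to\R$ be continuous, and let $\phi$ range over $\calC^1([0,D])$.
Then $f$ is a subsolution if $F(x,\phi'(x))\le0$ whenever $f-\phi$ attains its maximum
over $(0,D)$ at $x$. It is a supersolution if $F(x,\phi'(x))\ge0$ whenever $f-\phi$
attains its minimum over $(0,D]$ at $x$. It is a viscosity solution of \eqref{eq:bellman}
if it is both and $f(0)=0$.
\end{definition}

\begin{theorem}\label{thm:visc}
Equation \eqref{eq:bellman} has exactly one viscosity solution on $[0,D]$, namely $g$.
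Moreover, $u\le g\le v$ for every subsolution $u$ and supersolution $v$ that vanish at zero.
\end{theorem}

\begin{proof}
{\bf Step 1: $g$ is a solution.}
A maximum of $g-\phi$ at $x\in(0,D)$ gives $p(x+)\le\phi'(x)\le p(x)$, and so
$\phi'(x)=p(x)$. A minimum at $x\in(0,D]$ gives $\phi'(x)\ge p(x)$. In both cases
Lemma \ref{lem:p} yields the required inequality.

\medskip\noindent{\bf Step 2: $u\le g$.}
Fix $x\in[0,D)$ and $\eps>0$, and let
\[
\phi(z)=\eps z+\frac1\eps\int_z^{z+\eps}g(w)\,dw+K\big((z-x)^+\big)^2,
\]
with $K>0$ so large that $(u-\phi)(D)<(u-\phi)(0)$. By convexity of $g$ we have
$\phi'(z)>p(z+)$, hence $F(z,\phi'(z))>0$, for all $z\in(0,D)$. The maximum of $u-\phi$
over $[0,D]$ can therefore be attained only at $0$. Thus $u(x)\le\phi(x)-\phi(0)$, and the
right side tends to $g(x)$ as $\eps\to0$. The case $x=D$ follows by continuity.

\medskip\noindent{\bf Step 3: $v\ge g$.}
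Fix $\eps\in(0,D)$. For $z$ in the compact interval $[\eps,D]$ we have
$\calL(p(z-\eps))\le h(z-\eps)<h(z)$, and the second inequality holds with a uniform
margin. Since $\calL$ is uniformly continuous on $[0,r]$, all $\theta\in(0,1)$ close enough
to $1$ satisfy
\begin{equation}\label{eq:strict}
F(z,\theta p(z-\eps))<0
\end{equation}
for all these $z$. The same holds for $z\in(0,\eps)$, where $p(z-\eps)=0$ and $h(z)>0$.

Let $z$ minimize $v-\theta g(\cdot-\eps)$ over $[0,D]$, and put $q=\theta p(z-\eps)$.
By \eqref{eq:convex},
\[
v(w)-v(z)\ge\theta[g(w-\eps)-g(z-\eps)]\ge q(w-z),\qquad w\in[0,D].
\]
If $z>0$, the test function $\phi(w)=qw$ gives $F(z,q)\ge0$, contrary to
\eqref{eq:strict}. Hence $z=0$, which means that $v\ge\theta g(\cdot-\eps)$.
Let $\theta\to1$ and then $\eps\to0$.
\end{proof}

\subsection{Optimal strategy}\label{sec3c}

\begin{theorem}\label{thm:main}
Let $-y\ge r/(4c)$. Then for all $x\in[0,D]$,
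\[
V(x)=U(x)=g(x)=J(x,\al_{\beta_0})=\bar J(x,\bar\al_{\beta_0}).
\]
\end{theorem}

Thus the $\beta_0$-barrier strategy is optimal in both games, and by
Theorem \ref{thm:visc} their common value is the unique viscosity solution of
\eqref{eq:bellman}.

\begin{proof}
In view of \eqref{eq:JJ}, it suffices to show that $J(x,\al_{\beta_0})\le g(x)$, and that
every admissible strategy in either game costs at least $g(x)$.

\medskip\noindent{\bf Step 1: the barrier strategy costs at most $g(x)$.}
Let the minimizer use $\al_{\beta_0}$, and let $\Ir(T,\psi)<\infty$. The functions
$\ph,\zeta,\vr$ are absolutely continuous on $[0,T]$ (by Lemma \ref{lem:ac} if
$\beta_0>0$). Consider a time in $(0,T)$ at which all three are differentiable.
There $\dot\zeta=0$ if $\ph>0$, and $\dot\vr=0$ if $\ph<\beta_0$. Also $\dot\ph=0$ if
$\ph\in\{0,\beta_0\}$, since $\ph$ then has an extremum. So one of the following rows
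applies, and we choose $q$ as shown:
\begin{equation}\label{eq:table}
\begin{array}{c|cc|c}
&\dot\ph&\dot\vr&q\\ \hline
0<\ph<\beta_0&\dot\om&0&p(\ph)\\
\ph=\beta_0&0&\dot\om&r\\
\ph=0&0&0&0
\end{array}
\end{equation}
(If $\beta_0=0$, use the second row when $\dot\om\ge0$ and the third otherwise.)
In every row,
\[
\frac{d}{dt}\big[g(\ph)+r\vr\big]=q\dot\om\qquad\text{and}\qquad h(\ph)\le\calL(q).
\]
Hence by \eqref{eq:square}, almost everywhere on $[0,T]$,
\[
\frac{d}{dt}\big[P+g(\ph)\big]=h(\ph)+q\dot\om-\ell\le h(\ph)-\calL(q)\le0.
\]
Since $g$ is Lipschitz, $P+g(\ph)$ is absolutely continuous. As $g\ge0$, we obtain
\[
P(T)\le P(0)+g(\ph(0))=r(x-\beta_0)^++g(\min\{x,\beta_0\})=g(x).
\]

\medskip\noindent{\bf Step 2: every strategy costs at least $g(x)$.}
Fix an admissible strategy in either game. Denote its cost by $M$, which we may assume
finite. For every piecewise linear $\psi$,
\begin{equation}\label{eq:M}
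P(t)\le M\quad\text{for all $t$ (all finite $t\le\tau$ in the hitting time game).}
\end{equation}
In the original game this holds by definition. In the hitting time game, let the maximizer
hold $\psi$ constant after time $t$. Then $P$ does not decrease from $t$ on, and $\tau$ is
finite because $y<0$. So $P(t)\le P(\tau)\le M$.

Fix $\eps>0$ and let $G=g(\cdot-2\eps)$. We construct $\psi$ in rounds, so that at the
starting time $s$ of each round
\begin{equation}\label{eq:inv}
P(s)+G(\ph(s))\ge G(x),\qquad\text{and}\qquad\ph>0\ \text{ on }[0,s).
\end{equation}
By causality, the choice of $\psi$ after time $s$ does not affect the play on $[0,s]$.
Condition \eqref{eq:inv} holds at $s=0$, because $P(0)=r\vr(0)$, $\ph(0)\ge x-\vr(0)$, and
$G$ is nondecreasing and $r$-Lipschitz.

Suppose that \eqref{eq:inv} holds at $s$ and that $z=\ph(s)>2\eps$. Let the maximizer play
$q=p(z-2\eps)$ from time $s$ on, and end the round at
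\[
s'=\inf\{t\ge s:\ph(t)\le z-\eps\}.
\]
Then $\ph>0$ on $[0,s')$, so $s'\le\tau$ in the hitting time game.
On $[s,s')$, Lemma \ref{lem:p}(i) gives
\[
h(\ph)-\calL(q)\ge h(z-\eps)-h(z-2\eps)>0.
\]
If $s'$ were infinite, \eqref{eq:play} and $\ph\le D$ would give $P(t)\to\infty$, contrary
to \eqref{eq:M}. So $s'$ is finite, and $\ph(s')\le z-\eps$ by right-continuity. Using first
\eqref{eq:convex} and then \eqref{eq:play},
\[
P(s')+G(\ph(s'))\ge P(s')+q(\ph(s')-z)+G(z)\ge P(s)+G(z).
\]
Thus \eqref{eq:inv} holds at $s'$.

Each round lowers the state by at least $\eps$. After at most $D/\eps$ rounds we therefore
reach a time $s$ at which \eqref{eq:inv} holds and $\ph(s)\le2\eps$. There $G(\ph(s))=0$,
and so
\[
M\ge P(s)\ge G(x)=g(x-2\eps).
\]
Letting $\eps\to0$ completes the proof.
\end{proof}

\appendix
\section{Appendix}

\subsection*{Absolute continuity of the reflected path}

The following fact is standard; we prove it for completeness.

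\begin{lemma}\label{lem:ac}
Let $\beta>0$. If $\om$ is absolutely continuous on $[0,T]$, then so are the functions
$\ph,\zeta,\vr$ given by the Skorohod map on $[0,\beta]$.
\end{lemma}

\begin{proof}
If $\vr$ jumped at $t>0$, then $\ph(t)=\beta$ and $\zeta$ would not jump at $t$, giving
$\ph(t-)>\beta$. So $\vr$ is continuous, and likewise $\zeta$ and hence $\ph$. We can thus
divide $[0,T]$ into finitely many closed intervals, on each of which $\ph$ avoids $0$ or
avoids $\beta$. By symmetry, consider one on which it avoids $0$, so that $\zeta$ is
constant. If $s<t$ lie in this interval and $\vr(t)>\vr(s)$, let $s_1$ and $t_1$ be the
first and last times in $[s,t]$ at which $\ph=\beta$. Then
\[
\vr(t)-\vr(s)=\vr(t_1)-\vr(s_1)=\om(t_1)-\om(s_1)\le\int_s^t|\dot\om|\,du.\qedhere
\]
\end{proof}

\subsection*{The barrier at zero}

When $-y=r/(4c)$ we have $\beta_0=0$ and $g(x)=rx$, and the bound $V\le g$ was obtained
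from $\al_0$. We check that it persists if strategies must be defined on all of $\calP^2$.
Given $\eps>0$, choose $b_n\in(0,D]$ with $\sum_{n\ge0}h(b_n)\le\eps$. On $[n,n+1)$ use the
$b_n$-barrier strategy, restarted from $\ph(n-)$, where $\ph(0-)=x$. This defines an element
of $\calA_x$. If $\Ir(T,\psi)<\infty$, then $\zeta$ is absolutely continuous on $[0,T]$ with
$\zeta(0)=0$, and $\dot\zeta\in\{0,-\dot\om\}$ almost everywhere, as in \eqref{eq:table}.
Therefore
\[
\vr(T)\le\om(T)+\zeta(T)\le x+\int_0^T\dot\om^+dt.
\]
Since $\calL(0)=\calL(r)=0$, inequality \eqref{eq:square} with $q=0$ and $q=r$ gives
$\ell\ge r\dot\om^+$. Hence $P(T)\le rx+\eps$, and so $V(x)\le rx$.

\end{document}
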